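\documentclass[aps,pra,amsmath,amssymb]{revtex4-1}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum metrology with mixed states: How much lost information must be recovered?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Fisher information (QFI) of a mixed probe rises to four times the variance of the generator when its purifying system can also be measured. General schemes that reach this value use a number of auxiliary bits or qubits proportional to the number $n$ of probes. We show that almost all of them can be discarded. For every finite-dimensional probe state and every generator, one qubit shared by all $n$ probes asymptotically recovers the whole variance, except for its component along the logarithm of the probe state. This is optimal: no system of $o(\sqrt n)$ qubits does better, and two classical bits do equally well. When the missing component is nonzero, reducing the loss per probe to $\epsilon$ takes $\Theta(\sqrt{n\ln(1/\epsilon)})$ bits or qubits. For a single $N$-boson probe whose purification has Heisenberg scaling, one bit always yields a QFI of order $N^{4/3}$ or more, and no auxiliary system of fixed size guarantees a larger exponent. Finally, we give an observable that attains these sensitivities.
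\end{abstract}

\maketitle

\section{Introduction}

Quantum metrology uses nonclassical probes to estimate a parameter $\phi$ more precisely than uncorrelated particles allow \cite{Pezze}. Mixing usually destroys this advantage. Haine and Szigeti \cite{HS}, building on work on information recycling \cite{HSLC}, showed that mixing can instead be useful when it comes from entanglement with an accessible auxiliary system. A purification of the probe has a quantum Fisher information (QFI) of four times the variance of the generator, and this can be Heisenberg limited when the probe alone is not.

The same value is attainable by measuring the auxiliary system first. This follows because the variance is its own concave roof \cite{TP,Yu,TA}, and it underlies steering-assisted metrology \cite{Yadin}. No auxiliary system can exceed this value, so what remains to be improved is its cost. For $n$ probes of rank $r$, a purification occupies at least $n\log_2r$ qubits, and a decomposition into pure states needs at least as many bits. Quantum data compression \cite{Schumacher} leaves the cost linear in $n$. A parity measurement or a single qubit is known to suffice for special generators and couplings \cite{HS,Grochowski,ChenJing}. Ancillas of limited dimension have also been studied in channel estimation, where the input state is free to vary \cite{Naikoo}. To our knowledge, the cost for a general, given mixed probe has not been determined.

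In this paper, we find the exact asymptotic QFI available from one qubit. We show that any further gain needs of order $\sqrt n$ qubits, and that this order suffices to come arbitrarily close to the full purification. No symmetry is assumed. The $\sqrt n$ threshold is caused by fluctuations of the logarithm of the Schmidt coefficients, which also set the communication cost of entanglement dilution \cite{HW,HL}.

Section~\ref{sec2} states the results and derives general upper and lower bounds. Section~\ref{sec3} constructs the auxiliary systems and shows that they are optimal. Section~\ref{sec4} gives the measurement. The longer derivations are in the appendices.

\section{Quantum Fisher information for an auxiliary system of limited size}\label{sec2}

A finite-dimensional probe $A$, in a state $\rho$ of rank $r\ge2$, passes through a device $e^{-i\phi G}$. The quantum Cram\'er-Rao bound (QCRB) is $\Delta\phi\ge1/\sqrt\F$, where $\F$ is the QFI \cite{BC}. We write $\av Y$ for expectation values in the probe state, set $\|Y\|=\av{Y^\dagger Y}^{1/2}$, and shift $G$ so that $\av G=0$. A purification then has $\F_{\rm pur}=4\av{G^2}$ \cite{HS}.

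Suppose that we may process the purifying system in any way, but keep only a system $B$ of dimension $K$. Every state $\rho_{AB}$ with marginal $\rho$ can be obtained like this. The best QFI is therefore
\begin{equation}
\F_K=\max\big\{\F[G\otimes1,\rho_{AB}]:\ \Tr_B\rho_{AB}=\rho,\ \dim B=K\big\}.
\end{equation}
We write $\F_K^\cl$ for the maximum over classical records, $\rho_{AB}=\sum_{k=1}^K\rho_k\otimes\ket k\bra k$. These result from $K$-outcome measurements of the purifying system \cite{HJW}. Both quantities are nondecreasing in $K$, and $\F_K^\cl\le\F_K\le\F_{\rm pur}$.

Let $S$ be the von Neumann entropy of $\rho$. Define $H=-\ln\rho-S$ on the support of $\rho$ and $H=0$ elsewhere. The results depend on
\begin{equation}
v=\av{G^2},\qquad \sigma^2=\av{H^2},\qquad c=\av{GH},\qquad v_*=v-\frac{c^2}{\sigma^2},
\end{equation}
with $v_*=v$ if $\sigma=0$. The covariance $c$ is real because $H$ commutes with $\rho$.

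For $n$ probes the state is $\rho^{\otimes n}$ and the generator is $G^{(n)}$, where $Y^{(n)}$ denotes the sum of $Y$ over all probes. The optima are written $\F_K^{(n)}$ and $\F_K^{\cl,(n)}$. Here $K$ is the \emph{total} auxiliary dimension, and it may depend on $n$. Limits $n\to\infty$ are taken at fixed $\rho$ and $G$. We treat three cases.

\emph{Case (I): $n$ probes and $\ln K=o(\sqrt n)$.} For all $\rho$ and $G$,
\begin{equation}\label{main1}
\lim_{n\to\infty}\frac{\F_K^{(n)}}n=4v_*\quad(K\ge2),\qquad
\lim_{n\to\infty}\frac{\F_K^{\cl,(n)}}n=4v_*\quad(K\ge4).
\end{equation}
In particular, one qubit can replace the purification of all $n$ probes if and only if $c=0$.

\emph{Case (II): $n$ probes and $\ln K/\sqrt n\to b>0$.} For $c\ne0$,
\begin{subequations}\label{main2}
\begin{align}
\limsup_{n\to\infty}\Big(4v-\frac{\F_K^{\cl,(n)}}n\Big)&\le20\,v\,e^{-b^2/(36\sigma^2)}\qquad\text{if }b^2\ge18\sigma^2\ln(4r),\label{main2a}\\
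\liminf_{n\to\infty}\Big(4v-\frac{\F_K^{(n)}}n\Big)&\ge\frac{16b^2v^2}{c^2}\,e^{-96b^2v^2\sigma^2/c^4}.\label{main2b}
\end{align}
\end{subequations}
By monotonicity in $K$, the full value $4v$ is then reached if and only if $\ln K/\sqrt n\to\infty$. A small asymptotic loss $\epsilon$ per probe costs $\ln K=\Theta(\sqrt{n\ln(1/\epsilon)})$.

\emph{Case (III): one $N$-boson probe in a Mach-Zehnder interferometer.} The probe is a spin $N/2$, with $G=J_y$ up to a constant. Every state obeys
\begin{subequations}\label{main3}
\begin{equation}\label{main3a}
\F_2^\cl\ge\frac{\F_{\rm pur}}{14N^{2/3}}.
\end{equation}
Conversely, for fixed $K$ and $N\ge K^2$ there are states with
\begin{equation}\label{main3b}
\F_{\rm pur}=N^2[1-o(1)],\qquad\F_K\le6(KN)^{4/3}.
\end{equation}
\end{subequations}

\subsection{Upper bound for any auxiliary system}

Let $\rho_{AB}=\sum_a\mu_a\ket a\bra a$ with $\mu_a>0$. Subtracting from $G$ a Hermitian $h$ that commutes with $\rho_{AB}$ leaves $[G,\rho_{AB}]$, and hence the QFI, unchanged. Therefore
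\begin{equation}\label{hbound}
\F[G,\rho_{AB}]\le4\Tr\big[\rho_{AB}(G-h)^2\big].
\end{equation}
Averaging $\rho_{AB}$ over the $K^2$ clock-and-shift unitaries of $B$ gives $\rho\otimes1/K$. One of these unitaries is the identity, so $\mu_a\ket a\bra a\le\rho_{AB}\le K\rho\otimes1$. With the inverse taken on the support, this gives
\begin{equation}\label{key}
\mu_a\bra a\rho^{-1}\ket a\le K.
\end{equation}

Write $\rho=\sum_x\lambda_x\ket x\bra x$ with $\lambda_x>0$. Following Nussbaum and Szko{\l}a \cite{NS}, give the pair $(a,x)$ the probability $\mu_a\bra a(\ket x\bra x\otimes1)\ket a$, and let $T=\ln(\mu_a/\lambda_x)$. Equation~(\ref{key}) gives $\E\,e^T\le K$, and $\E\,e^{-T}=\sum_a\bra a\rho\otimes1\ket a\le K$. The function $\cosh\sqrt u$ is convex for $u\ge0$, so Jensen's inequality gives
\begin{equation}\label{varent}
\Tr\big[\rho_{AB}(\ln\rho_{AB}-\ln\rho)^2\big]=\E\,T^2\le\operatorname{arccosh}^2K.
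\end{equation}
Similar dimension bounds on the conditional information variance are used in entropy accumulation \cite{DF}. We now insert $h=-\alpha(\ln\rho_{AB}+S)$ into Eq.~(\ref{hbound}) and use the triangle inequality. For every real $\alpha$,
\begin{equation}\label{upper}
\sqrt{\F_K}\le2\|G-\alpha H\|+2|\alpha|\operatorname{arccosh}K.
\end{equation}
The component of $G$ along $H$ thus adds only $O(\ln K)$ to $\sqrt{\F_K}$, however large its variance.

\subsection{Lower bound from groups of eigenvectors}

Let $P$ project onto the support of $\rho_{AB}$. For Hermitian $Y$, define the part of $Y$ that leaks out of this support by
\begin{equation}
\Lk(Y)^2=\Tr\big[\rho_{AB}Y(1-P)Y\big].
\end{equation}
Then $\Lk$ is a seminorm, and $\Lk(Y)\le\|Y\|$. The measurement in Sec.~\ref{sec4} shows that
\begin{equation}\label{leak}
\F[G,\rho_{AB}]\ge4\Lk(G)^2.
\end{equation}

Give each eigenvector $\ket x$ in the support of $\rho$ one of $q$ colors $s(x)$. Call $Y$ \emph{compatible} if $\bra xY\ket{x'}=0$ whenever $x\ne x'$ have the same color. Next, partition the eigenvectors into groups $\gamma$ with weights $w_\gamma=\sum_{x\in\gamma}\lambda_x$. We use two families of orthogonal, unnormalized vectors:
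\begin{subequations}
\begin{align}
\ket{\psi_\gamma}&=\sum_{x\in\gamma}\sqrt{\lambda_x}\,\ket x\ket{s(x)}_B,\label{quant}\\
\ket{\psi_{\gamma,l}}&=\frac1{\sqrt k}\sum_{x\in\gamma}e^{2\pi i\,l\,p(x)/k}\sqrt{\lambda_x}\,\ket x\ket{s(x),l}_B,\qquad l=1,\dots,k.\label{class}
\end{align}
\end{subequations}
In Eq.~(\ref{quant}), the members of each group must have distinct colors. In Eq.~(\ref{class}), each group must have one color and at most $k$ members, and $p(x)$ is the position of $x$ in its group.

For either family, $\rho_{AB}=\sum\ket\psi\bra\psi$ has marginal exactly $\rho$. The first gives a quantum auxiliary system with $K=q$, and the second a classical record with $K=qk$. For example, the first is obtained from the purification $\sum_x\sqrt{\lambda_x}\ket x\ket x$ by relabeling the second ket as $\ket{s(x)}\ket{\gamma(x)}$ and discarding the group label.

The labels on $B$ overlap only for equal colors. A compatible $Y$ therefore has no matrix elements between different vectors $\ket\psi$, and
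\begin{equation}\label{group}
\Lk(Y)^2=\|Y\|^2-\sum_\gamma w_\gamma\bar Y_\gamma^2,\qquad
\bar Y_\gamma=\frac1{w_\gamma}\sum_{x\in\gamma}\lambda_x\bra xY\ket x.
\end{equation}
For diagonal $Y$, this is the weighted sum of the variances within the groups. Our task is to find a coloring that makes the generator nearly compatible, and groups whose means are nearly zero.

\section{Small auxiliary systems leading to increased QFI}\label{sec3}

\subsection{Case (I): One qubit yielding $\F\simeq4nv_*$}

Set $\alpha=c/\sigma^2$, or $\alpha=0$ if $\sigma=0$, and let $X=G-\alpha H$. Then
\begin{equation}\label{Xmom}
\av X=\av{XH}=0,\qquad\av{X^2}=v_*.
\end{equation}
For $n$ probes, Eq.~(\ref{upper}) reads
\begin{equation}
\sqrt{\F_K^{(n)}}\le2\sqrt{nv_*}+2|\alpha|\operatorname{arccosh}K.
\end{equation}
This proves the upper bound in Eq.~(\ref{main1}). We attain it in two steps.

First we deal with the off-diagonal elements of $X$. Given a colored eigenbasis for a block of $m$ probes, let $R_m$ retain only those matrix elements of $X^{(m)}$ that join distinct eigenvectors of the same color. Appendix~\ref{appA} constructs a basis and colors $\pm1$ for which
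\begin{equation}\label{color}
\|R_m\|^2=O(\sqrt m).
\end{equation}

Fix $\epsilon>0$ and $0<\eta<1$. Divide the $n$ probes into $\lfloor(1-\eta)n/m\rfloor$ blocks and $\ell\simeq\eta n$ spare probes. Use the product of the block bases and a single-probe eigenbasis on the spares. The color of a product vector is the product of its block colors and one further sign, which depends only on the spares and is specified in Appendix~\ref{appB}.

Let $X'$ be the sum of $X^{(m)}-R_m$ over the blocks. Each off-diagonal element of $X'$ between basis vectors changes one block and reverses its color, so $X'$ is compatible. The difference $X^{(n)}-X'$ is a sum of zero-mean terms on disjoint sets of probes. Hence
\begin{equation}\label{err}
\|X^{(n)}-X'\|^2\le\frac nm\|R_m\|^2+\ell v_*\le\epsilon^2n
\end{equation}
for large $n$, once $m$ is fixed large enough and $\eta$ small enough.

Second we deal with the diagonal elements. By Eq.~(\ref{Xmom}) and the central limit theorem, they are nearly symmetric about zero among eigenvectors of nearly equal weight. They can therefore be canceled in pairs. Appendix~\ref{appB} constructs a partition into pairs and singletons such that, for large $n$,
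\begin{equation}\label{pair}
\sum_\gamma w_\gamma\big(\bar X'_\gamma\big)^2\le\epsilon n,\qquad\Lk(H^{(n)})\le1.
\end{equation}
The pairs can be chosen to have opposite colors, which gives one qubit through Eq.~(\ref{quant}). They can instead be chosen to have equal colors, which gives two bits through Eq.~(\ref{class}).

Since $\Lk$ is a seminorm, Eqs.~(\ref{group}), (\ref{err}) and (\ref{pair}) give
\begin{equation}
\Lk(G^{(n)})\ge\Lk(X')-\epsilon\sqrt n-|\alpha|\ge\sqrt n\,\big(\sqrt{v_*}-2\epsilon-\sqrt\epsilon\big)-|\alpha|.
\end{equation}
As $\epsilon$ is arbitrary, Eq.~(\ref{leak}) completes the proof of Eq.~(\ref{main1}).

If $X$ has no matrix elements within any eigenspace in the support of $\rho$, no pairing is needed and one classical bit suffices. An example is a two-level atom with polarization $0<p<1$, rotated about an axis at angle $\vartheta$ to its polarization. The QFI per atom is $p^2\sin^2\vartheta$ without assistance and $1-p^2\cos^2\vartheta$ with a purification. With anything from one bit to $o(\sqrt n)$ qubits, the optimum tends to $\sin^2\vartheta$.

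\subsection{Case (II): Order $\sqrt n$ bits yielding $\F\simeq4nv$}

Recovering the component along $H$ requires groups whose members have very different weights. Label the single-probe eigenvectors $0,\dots,r-1$, and give the product vector $x=(x_1,\dots,x_n)$ the color $\sum_ix_i\bmod r$. Then $G^{(n)}$ is exactly compatible. Let $g(x)$ be its diagonal element, and regard $x$ as random with probability $\lambda_x$.

Expand the indicator $1_s$ of color $s$ in the characters of $\mathbb Z_r$. Each nontrivial character has a single-probe expectation of modulus less than one. Consequently,
\begin{equation}\label{equid}
\E\,1_s=1/r,\qquad\E[g1_s]=0,
\end{equation}
up to errors that are exponentially small in $n$.

Set $t=b/3$ and $k=\lfloor K/r\rfloor$. Call $x$ typical if $|\ln\lambda_x+nS|\le t\sqrt n$. There are at most $e^{nS+t\sqrt n}$ typical vectors. They fall into at most $(n+1)^r$ type classes, which are the sets of sequences with the same label frequencies. The weight, color and value of $g$ are constant on each class.

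Create $M=\lceil e^{nS+t\sqrt n}/k\rceil$ groups of each color. From each typical class $\mathcal C$, put $\lfloor|\mathcal C|/M\rfloor$ vectors into every group of its color. All other vectors are singletons. Each group has at most $k$ members, and the $M$ groups of one color have equal means. The typical singletons have total weight at most
\begin{equation}
(n+1)^rMe^{-nS+t\sqrt n}\le(n+1)^r\Big(\frac{e^{2t\sqrt n}}k+e^{-nS+t\sqrt n}\Big)\to0.
\end{equation}
By the central limit theorem, the weight $\varepsilon_n$ of all singletons therefore satisfies
\begin{equation}
\limsup_{n\to\infty}\varepsilon_n\le2e^{-b^2/(18\sigma^2)}\le\frac1{2r}.
\end{equation}

The singletons contribute $\E[g^21_{\rm sing}]$ to the sum in Eq.~(\ref{group}). By Eq.~(\ref{equid}) and the Cauchy-Schwarz inequality, the groups of color $s$ contribute at most
\begin{equation}
\frac{\E[g1_s1_{\rm sing}]^2+o(1)}{1/r-\varepsilon_n-o(1)}\le[1+o(1)]\,\E[g^21_s1_{\rm sing}]+o(1).
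\end{equation}
Finally, $\E[g^21_{\rm sing}]\le(\varepsilon_n\E g^4)^{1/2}$ and $\E g^4\le[3v^2+o(1)]n^2$. The asymptotic loss of QFI per probe is thus at most $8\sqrt6\,v\,e^{-b^2/(36\sigma^2)}$, which proves Eq.~(\ref{main2a}).

For large $b$, Eq.~(\ref{upper}) no longer shows that any loss remains. Appendix~\ref{appC} proves Eq.~(\ref{main2b}) by taking $h$ proportional to a small power of $\rho_{AB}$.

\subsection{Case (III): One bit yielding $\F\gtrsim N^{4/3}$}

For a spin $N/2$, the eigenvalues of $J_y$ are nondegenerate and evenly spaced. This leaves two possibilities. If $\rho$ is concentrated on a few eigenvectors, one well-chosen pair recovers a large part of the variance. If $\rho$ is spread over many, then eigenvectors of comparable weight must cover a wide range of $J_y$, and we can exploit that range instead. Appendix~\ref{appD} balances these possibilities to obtain Eq.~(\ref{main3a}). Whenever the purification has Heisenberg scaling, one bit therefore beats the standard quantum limit $\F=N$ for large $N$.

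To see that the exponent is optimal, let $m=\lceil(KN)^{2/3}\rceil\le N$. Let $\rho$ place weight $1/2$ on the highest eigenstate of $J_y$, with projector $\Pi$, and weight $1/(2m)$ on each of the lowest $m$. On the support of $\rho$,
\begin{equation}
J_y=\text{const}+d\,\Pi+W,\qquad d=N-\tfrac{m-1}2,
\end{equation}
where the eigenvalues of $W$ have modulus at most $(m-1)/2$. The two halves of the state have means separated by $d$, so $\F_{\rm pur}\ge d^2$.

For any extension of $\rho$, put $p_a=\bra a\Pi\ket a$. Then $\sum_ap_a\le K$, and Eq.~(\ref{key}) gives $\mu_a(1-p_a)\le K/(2m)$. Using $h=\text{const}+d\sum_ap_a\ket a\bra a$ in Eq.~(\ref{hbound}), we find
\begin{equation}
\tfrac12\sqrt\F\le d\Big[\sum_a\mu_ap_a(1-p_a)\Big]^{1/2}+\frac{m-1}2\le\frac{NK}{\sqrt{2m}}+\frac{m-1}2.
\end{equation}
Hence $\F_K\le(1+\sqrt2)^2(KN)^{4/3}$, which proves Eq.~(\ref{main3b}).

\section{Optimal measurement scheme}\label{sec4}

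One form of measurement signal serves for all the constructions above:
\begin{equation}\label{signal}
\mathcal S=i[P,G]=i(PGQ-QGP),\qquad Q=1-P.
\end{equation}
We have $\mathcal S^2=PGQGP+QGPGQ$ and $Q\rho_{AB}=0$. At the operating point $\phi=0$, therefore,
\begin{equation}
\av{\mathcal S}=0,\qquad\av{\mathcal S^2}=\Lk(G)^2,\qquad\partial_\phi\av{\mathcal S}=i\av{[G,\mathcal S]}=2\Lk(G)^2,
\end{equation}
with expectations taken in $\rho_{AB}$. The sensitivity is
\begin{equation}
(\Delta\phi)^2=\frac{\operatorname{Var}(\mathcal S)}{(\partial_\phi\av{\mathcal S})^2}=\frac1{4\Lk(G)^2}.
\end{equation}
Together with the QCRB, this proves Eq.~(\ref{leak}). In Case (I), the signal asymptotically saturates the QCRB optimized over all auxiliary systems of the allowed size. For a classical record, $\mathcal S$ is block diagonal, so one reads the record and then measures the corresponding observable on the probes alone.

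As an illustration, take the incoherent Dicke mixture of Ref.~\cite{HS}, which has rank $N+1$. Coloring the Dicke states by their parity $\Pi_A$ makes $J_y$ compatible, with zero diagonal. If $\Pi_B=\pm1$ is the recorded parity, Eq.~(\ref{signal}) becomes $\mathcal S=i\Pi_AJ_y\Pi_B$. It attains the full QFI $N(N+1)/2$ with one bit. This is the familiar parity mechanism \cite{Grochowski}, and Case (I) gives the exact extent to which it survives when no such symmetry exists.

\section{Discussion and Conclusions}

We have shown that the metrological benefit of a purification can be obtained from an auxiliary system of vanishing size per probe. The variance splits into two parts with very different costs. The part $v_*$ costs one qubit in total, while the part $c^2/\sigma^2$ costs of order $\sqrt n$ bits or qubits.

For a thermal state of a Hamiltonian $H_0$, the split has a simple meaning:
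\begin{equation}
v_*=\operatorname{Var}(G)-\frac{\operatorname{Cov}(G,H_0)^2}{\operatorname{Var}(H_0)}.
\end{equation}
This is the Lebowitz-Percus-Verlet expression for fluctuations at fixed total energy \cite{LPV}. A purification converts the canonical fluctuations of $G$ into QFI, and one qubit converts the microcanonical fluctuations.

The results concern local estimation with a noiseless device, so the QCRB for a batch of $n$ probes is approached by repeating the batch. The constructions generally need collective operations, and we have not bounded their circuit complexity. We have also not determined the exact constant in the exponents of Eqs.~(\ref{main2}), or whether one classical bit can always replace the two bits in Eq.~(\ref{main1}).

\appendix

\section{Derivation of Eq.~(\ref{color})}\label{appA}

Collective transition operators behave as oscillators for large $m$, as in quantum local asymptotic normality \cite{KG}. We build the coloring from their approximate number parity. All operators here are restricted to the support of the probe state.

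Let $\Pi_E$ be the spectral projectors of $H$. For $\omega>0$, define $X_\omega=\sum_E\Pi_EX\Pi_{E+\omega}$, and keep only the frequencies with $X_\omega\ne0$. If there are none, a joint eigenbasis gives $R_m=0$. Otherwise, the eigenvalues of $\rho$ decrease with $E$, so $\kappa_\omega=\av{[X_\omega,X_\omega^\dagger]}>0$. Put
\begin{equation}
a_\omega=\frac{X_\omega^{(m)}}{\sqrt{m\kappa_\omega}},\qquad
\mathcal N=\sum_\omega a_\omega^\dagger a_\omega,\qquad
Y=\sum_\omega\sqrt{m\kappa_\omega}\,(a_\omega+a_\omega^\dagger).
\end{equation}
The operator $\mathcal N$ commutes with $\rho^{\otimes m}$. The operator $Y$ is the part of $X^{(m)}$ that joins different eigenspaces of $\rho^{\otimes m}$, and $\|Y\|=O(\sqrt m)$.

For a single probe, $\av{[X_\nu,X_\omega]}=0$ and $\av{[X_\nu^\dagger,X_\omega]}=-\kappa_\omega\delta_{\nu\omega}$. Hence
\begin{equation}
[\mathcal N,a_\omega]=\sum_\nu\big(a_\nu^\dagger[a_\nu,a_\omega]+[a_\nu^\dagger,a_\omega]a_\nu\big)=-a_\omega+\mathcal E_\omega.
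\end{equation}
Here $\mathcal E_\omega$ is a sum of a fixed number of terms $m^{-3/2}Y_1^{(m)}Y_2^{(m)}$ with $\av{Y_1}=\av{Y_2}=0$. When $\|Y_1^{(m)}Y_2^{(m)}\|^2$ is expanded over four probe indices, a term vanishes if any index occurs only once. This leaves $O(m^2)$ bounded terms. Thus $\|\mathcal E_\omega\|$ and $\|\mathcal E_\omega^\dagger\|$ are $O(m^{-1/2})$.

Now
\begin{equation}
\frac d{dt}\big(e^{it}e^{it\mathcal N}a_\omega e^{-it\mathcal N}\big)=ie^{it}e^{it\mathcal N}\mathcal E_\omega e^{-it\mathcal N},
\end{equation}
and conjugation by $e^{it\mathcal N}$ preserves $\|\cdot\|$. Integrating this equation and its adjoint from $0$ to $\pi$ shows that $U=e^{i\pi\mathcal N}$ satisfies
\begin{equation}
\|Y+UYU^\dagger\|=O(1).
\end{equation}

We turn $U$ into a coloring by random-hyperplane rounding \cite{GW}. Choose a joint eigenbasis of $\rho^{\otimes m}$ and $U$, with $U\ket x=e^{i\theta_x}\ket x$. Let $s(x)$ be the sign of $\cos(\theta_x-\theta)$, with $\theta$ uniformly random. Two vectors at angular distance $\Delta\in[0,\pi]$ receive the same color with probability
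\begin{equation}
1-\Delta/\pi\le\cos(\Delta/2)=\tfrac12\big|1+e^{i(\theta_x-\theta_{x'})}\big|.
\end{equation}
The part $Y_=$ of $Y$ that joins equal colors therefore obeys, by the Cauchy-Schwarz inequality,
\begin{equation}
\E\|Y_=\|^2\le\tfrac12\sum_{x,x'}\lambda_{x'}|Y_{xx'}|^2\big|1+e^{i(\theta_x-\theta_{x'})}\big|
\le\tfrac12\|Y\|\,\|Y+UYU^\dagger\|=O(\sqrt m).
\end{equation}
Fix a $\theta$ that meets this bound. In each subspace of fixed eigenvalue and color, change to a basis that diagonalizes the restriction of $X^{(m)}$ to that subspace. This leaves $Y_=$ unchanged and makes $R_m=Y_=$, which proves Eq.~(\ref{color}).

\section{Derivation of Eq.~(\ref{pair})}\label{appB}

Draw the product vector $x$ with probability $\lambda_x$, and let $g=\bra xX'\ket x$. Write $-\ln\lambda_x-nS=H_b+H_s$, where $H_b$ comes from the blocks and $H_s$ from the spares. Then $H_s$ is independent of $(g,H_b)$. If $g$ vanishes identically, singletons satisfy Eq.~(\ref{pair}), so assume that it does not.

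The pair $(g,H_b)$ is a sum of independent, identically distributed block contributions. By Eq.~(\ref{Xmom}), its components have zero mean and are uncorrelated. Hence $(g,H_b)/\sqrt n$ converges in distribution to independent centered Gaussians $(\xi,\zeta)$, with $\xi$ nondegenerate. Also $\E g^4\le Cn^2$, where $C$ depends only on $\rho$, $G$ and $m$.

Fix $0<\delta<1$, and suppose first that $\sigma>0$. If the eigenvalues of $H$ on the support lie in an arithmetic progression, let $\delta'$ be the largest possible step. Otherwise let $\delta'=\delta$. Sort $H_b+H_s$ into bins $[j\delta',(j+1)\delta')$. In both situations, the values of $\ln\lambda_x$ within one bin differ by at most $\delta$. The lattice \cite{GK} and nonlattice \cite{Stone} local limit theorems state that
\begin{equation}
\sup_u\Big|\sqrt\ell\,\Pr\big(u\le H_s<u+\delta'\big)-\delta'\varphi(u/\sqrt\ell)\Big|\to0,
\end{equation}
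where $\varphi$ is the centered Gaussian density of variance $\sigma^2$.

For an interval $I$, let $\Pr(j,I)$ be the probability that $x$ lies in bin $j$ and has $g/\sqrt n\in I$. Conditioning on the blocks gives, uniformly in $j$,
\begin{equation}
\Pr(j,I)=\frac{\delta'}{\sqrt\ell}\Big[f_{n,I}\Big(\frac{j\delta'}{\sqrt n}\Big)+o(1)\Big],\qquad
f_{n,I}(u)=\E\Big[1_I\Big(\frac g{\sqrt n}\Big)\varphi\Big(\frac{u\sqrt n-H_b}{\sqrt\ell}\Big)\Big].
\end{equation}
The functions $f_{n,I}$ have a common Lipschitz constant and converge pointwise to $\Pr(\xi\in I)\,\E\,\varphi[(u-\zeta)/\sqrt\eta]$. They therefore converge uniformly on bounded sets, and the limit is the same for $I$ and $-I$. There are $O(\sqrt n)$ bins with $|j\delta'|\le t\sqrt n$, and the other bins have total probability at most $\sigma^2/t^2+o(1)$. Letting $n\to\infty$ and then $t\to\infty$ gives
\begin{equation}\label{symm}
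\sum_j|\Pr(j,I)-\Pr(j,-I)|\to0.
\end{equation}
If $\sigma=0$, we use a single bin, and Eq.~(\ref{symm}) follows from the central limit theorem.

We now specify the sign that the spares contribute to the color. Arrange them in consecutive pairs, and find the first pair whose two eigenvector labels differ. The sign is $+1$ if these labels are increasing and $-1$ if they are decreasing. With probability $(\Tr\rho^2)^{\lfloor\ell/2\rfloor}\to0$ there is no such pair, and we then use $+1$. Exchanging the two labels reverses the color while preserving $\lambda_x$ and $g$. Each color thus carries half of every class $(j,I)$, up to a total error $o(1)$. For either choice of sign,
\begin{equation}\label{symm2}
\sum_{j,s}|\Pr(j,I,s)-\Pr(j,-I,\pm s)|\to0.
\end{equation}

Divide $(0,L]$ into finitely many intervals $I$ of length at most $\delta$. Pair as many vectors of class $(j,I,s)$ as possible with vectors of class $(j,-I,-s)$ for the qubit, or of class $(j,-I,s)$ for the two bits. Leave all other vectors as singletons.

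If a class $\mathcal C$ has more members than its partner $\mathcal C'$, its paired members have weight at least $e^{-\delta}\Pr(\mathcal C')$. Its unpaired weight is then at most $|\Pr(\mathcal C)-\Pr(\mathcal C')|+\delta\Pr(\mathcal C')$. By Eq.~(\ref{symm2}), the singletons with $0<|g|\le L\sqrt n$ have total weight at most $\delta+o(1)$. The singletons with $|g|>L\sqrt n$ contribute at most $\E g^4/(L^2n)$ to the sum in Eq.~(\ref{pair}).

A pair with weights $\lambda,\lambda'$ and values $g,g'$ has a mean of modulus
\begin{equation}
\Big|\frac{g+g'}2+\frac{\lambda-\lambda'}{\lambda+\lambda'}\,\frac{g-g'}2\Big|\le\frac\delta2(1+L)\sqrt n.
\end{equation}
Adding the contributions gives
\begin{equation}
\frac1n\sum_\gamma w_\gamma\big(\bar X'_\gamma\big)^2\le\frac{\delta^2(1+L)^2}4+\delta L^2+\frac C{L^2}+o(1).
\end{equation}
This is below $\epsilon$ if we choose $L$ large and then $\delta$ small. Finally, $H^{(n)}$ is diagonal and varies by at most $\delta$ within a pair, so Eq.~(\ref{group}) gives $\Lk(H^{(n)})\le\delta/2$. This proves Eq.~(\ref{pair}).

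\section{Derivation of Eq.~(\ref{main2b})}\label{appC}

Replacing $G$ by $-G$ if necessary, assume $c>0$. Let $\rho_{AB}$ be any extension of $\rho_n=\rho^{\otimes n}$. Fix $\theta>0$, and define
\begin{equation}
\beta=\frac\theta{\sqrt n},\qquad Z_\beta=\Tr\rho_{AB}^{1+\beta},\qquad\tau=\frac{\rho_{AB}^{1+\beta}}{Z_\beta},\qquad
z_\beta=e^{\beta nS}\Tr\rho_n^{1+\beta}.
\end{equation}
Note that $z_\beta=\av{e^{-\beta H}}^n\to e^{\theta^2\sigma^2/2}$. We also have the R\'enyi entropy bounds
\begin{equation}\label{renyi}
K^{-\beta}z_\beta\le e^{\beta nS}Z_\beta\le K^\beta z_\beta.
\end{equation}
The left one follows from convexity, since $\rho_n\otimes1/K$ is a mixture of unitary conjugates of $\rho_{AB}$. For the right one, Eq.~(\ref{key}) and Jensen's inequality give $\mu_a^\beta\le K^\beta\bra a\rho_n^\beta\ket a$. The same argument gives $\ln\mu_a\le\ln K+\bra a\ln\rho_n\ket a$.

Monotonicity of the relative entropy $D$ now yields
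\begin{equation}\label{rel}
D(\tau_A\|\rho_n)\le D(\tau\|\rho_{AB})=\beta\Tr[\tau\ln\rho_{AB}]-\ln Z_\beta
\le2\beta\ln K-\beta\Tr[\tau H^{(n)}]-\ln z_\beta.
\end{equation}
The Gibbs variational principle and the Golden-Thompson inequality \cite{Carlen} give
\begin{equation}
\Tr[\tau_AY]\le D(\tau_A\|\rho_n)+\ln\Tr[\rho_ne^Y]
\end{equation}
for Hermitian $Y$ on the support of $\rho_n$. Take $Y=(uG^{(n)}-\theta H^{(n)})/\sqrt n$ with $u>0$, restricted to that support. The restriction preserves $c$ and $\Tr[\tau G^{(n)}]$, and it does not increase $v$. Expanding the single-probe exponential gives
\begin{equation}
\ln\Tr[\rho_ne^Y]\le\tfrac12(u^2v-2u\theta c+\theta^2\sigma^2)+o(1).
\end{equation}
On combining the last three equations, the terms in $H^{(n)}$ and $\sigma^2$ cancel:
\begin{equation}\label{tilt}
\frac{\Tr[\tau G^{(n)}]}{\sqrt n}\le\frac{2\theta b}u+\frac{uv}2-\theta c+o(1)=-\frac{2bv}c+o(1).
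\end{equation}
In the last step we chose $u=4b/c$ and $\theta=8bv/c^2$. The error terms do not depend on the extension.

Optimizing Eq.~(\ref{hbound}) over real multiples $h$ of $\rho_{AB}^\beta$ gives
\begin{equation}
nv-\frac\F4\ge\frac{Z_\beta^2}{Z_{2\beta}}\big(\Tr[\tau G^{(n)}]\big)^2.
\end{equation}
By Eq.~(\ref{renyi}), $Z_\beta^2/Z_{2\beta}\ge K^{-4\beta}z_\beta^2/z_{2\beta}\to e^{-4\theta b-\theta^2\sigma^2}$. Since $c^2\le v\sigma^2$, we have $4\theta b+\theta^2\sigma^2\le96b^2v^2\sigma^2/c^4$. Inserting Eq.~(\ref{tilt}) proves Eq.~(\ref{main2b}).

\section{Derivation of Eq.~(\ref{main3a})}\label{appD}

Write $F=\F_2^\cl$. Order a complete eigenbasis of $\rho$ so that $\lambda_1\ge\dots\ge\lambda_{N+1}\ge0$. Let $g_x$ and $u_x$ be the mean and variance of $J_y$ in $\ket x$. We use two one-bit strategies.

First, color each eigenvector by an independent fair coin and record the color. Each off-diagonal element of $J_y$ then leads out of the support with probability at least $1/2$. By Eq.~(\ref{leak}),
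\begin{equation}\label{D1}
\sum_x\lambda_xu_x\le F/2.
\end{equation}

Second, choose any disjoint pairs and use Eq.~(\ref{class}) with one color and $k=2$, omitting vectors of zero weight. For the diagonal part of $J_y$, Eq.~(\ref{group}) gives $\Lk^2=\sum_{\rm pairs}\lambda_x\lambda_{x'}(g_x-g_{x'})^2/(\lambda_x+\lambda_{x'})$. This diagonal part is the average of $J_y$ over random sign changes of the basis vectors. Since $\Lk^2$ is convex, some choice of signs does at least as well for $J_y$ itself. Therefore
\begin{equation}\label{D2}
\sum_{\rm pairs}\min(\lambda_x,\lambda_{x'})(g_x-g_{x'})^2\le F/2.
\end{equation}
In particular, $\lambda_x(g_x-g_1)^2\le F/2$ for every $x$.

For even $m$, consider the consecutive sets $B_i=\{(i-1)m+1,\dots,im\}$ with $im\le N+1$. Let $\bar g_i$ be the unweighted mean of $g_x$ over $B_i$. For a uniformly random perfect matching of $B_i$, the mean of $\sum_{\rm pairs}(g_x-g_{x'})^2$ is $\frac m{m-1}\sum_{x\in B_i}(g_x-\bar g_i)^2$. Equations~(\ref{D1}) and (\ref{D2}) thus imply
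\begin{equation}
\sum_i\lambda_{im}\sum_{x\in B_i}\big[u_x+(g_x-\bar g_i)^2\big]\le F.
\end{equation}
The inner sum is the trace of $(J_y-\bar g_i)^2$ over an $m$-dimensional subspace. It is at least the sum of the $m$ smallest eigenvalues of that operator. Because $J_y$ has a nondegenerate spectrum with unit spacing, this sum is at least $m(m^2-1)/12$. Hence
\begin{equation}
\sum_{x\ge m}\lambda_x\le m\sum_i\lambda_{im}\le\frac{12F}{m^2-1},
\end{equation}
which also holds trivially for $m>N+1$.

Splitting the sum at $x=m$ and using $|g_x-g_1|\le N$, we obtain
\begin{equation}
\operatorname{Var}(J_y)\le\sum_x\lambda_x\big[u_x+(g_x-g_1)^2\big]\le F\Big[\frac{m-1}2+\frac{12N^2}{m^2-1}\Big].
\end{equation}
Choose the even $m$ with $4N^{2/3}\le m<4N^{2/3}+2$. The bracket is then at most $2N^{2/3}+\frac12+\frac45N^{2/3}\le3.3N^{2/3}$. Since $\F_{\rm pur}=4\operatorname{Var}(J_y)$, this proves Eq.~(\ref{main3a}).

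\end{document}
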